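\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fL}{\mathbf L}

\title{An Elementary Proof of the Decoupling Theorem\\ for Vector-Valued $L_p$-Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the decoupling theorem of Mojahedian, Beigi, Gohari, Yassaee and Aref, for all orders $1\leq\alpha\leq 2$ and with the same constant. It needs no complex interpolation, no operator space theory, and no formula for Haar integrals over two copies of the system. Instead, we find the second moment by diagonalizing a matrix, and we reach the order $\alpha$ by a change of variable in one real integral. The argument also yields the classical form of the theorem, and from it the bound on the secrecy exponent of the wiretap channel.
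\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the quantity
\[
W_\alpha(A|B)=\Big\|\rho_{BA}-\rho_B\otimes\frac{I_A}{d_A}\Big\|_{(1,\alpha)}
\]
and the related measure of correlation $V_\alpha(A;B)$, both introduced by Mojahedian, Beigi, Gohari, Yassaee and Aref~\cite{MBGYA}. Their main result is a decoupling theorem. It bounds the average of these quantities, after a random unitary and a fixed completely positive map have acted on $A$, by an explicit multiple of their initial values. The theorem covers every $\alpha\in[1,2]$, and for this reason it leads to error exponents.

The proof in~\cite{MBGYA} has two substantial ingredients. The case $\alpha=2$ is computed as in~\cite{DBWR}, with the swap trick and the formula for $\E[U^{\otimes2}(\cdot)U^{\dagger\otimes2}]$. The other orders come from complex interpolation of Pisier's vector-valued $L_p$-spaces~\cite{Pisier}. The closest later arguments are those of Dupuis~\cite{Dupuis} and of Cheng, Dupuis and Gao~\cite{CDG}. They move the weights in the $(1,\alpha)$-norm through the map, so that only Schatten norms have to be interpolated, and we borrow this step from them. Their theorems are stated for the trace distance. They still rest on the two-copy Haar computation, and on the three-line theorem or the Riesz--Thorin theorem. Regula and Tomamichel~\cite{RT} avoid complex interpolation by developing a theory of measured smooth entropies. This gives sharper bounds on the trace distance, but these are not bounds on $W_\alpha$.

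We replace each of the two ingredients by an argument of a few lines.
\begin{itemize}
\item The second moment is a unitarily invariant quadratic form. It is therefore a symmetric quadratic form in the eigenvalues, and so a multiple of $\|H\|_2^2$ on traceless Hermitian matrices $H$. The multiple is found by summing over a basis.
\item Up to a constant, $\|X\|_\alpha^\alpha$ is an integral over $t$ of the least value of $\|Y\|_2^2+t\|Z\|_1$ among all splittings $X=Y+Z$. The estimates for $\alpha=1$ and $\alpha=2$ merely rescale $t$, and this produces exactly the constant of~\cite{MBGYA}.
\end{itemize}

Both ideas have a history. The first is an elementary form of Schur's lemma, and the resulting identity is known from the swap computation~\cite{Szehr}. The second is Peetre's $L$-functional method from real interpolation~\cite{Peetre}, \cite[Section~5.2]{BL}, applied to matrices. Its scalar form also appears in Pinelis's work on the von Bahr--Esseen inequality~\cite{Pinelis}. Our contribution is to show that these two observations suffice for the whole decoupling theorem. Its proof below assumes only the spectral theorem, elementary integration, and the invariance of the Haar measure.

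Section~\ref{sec:norms} fixes the notation. Section~\ref{sec:decoupling} states and proves the decoupling theorem and its classical form. Section~\ref{sec:exponent} derives the application to the wiretap channel.

\section{Norms and measures of correlation}\label{sec:norms}

All systems are finite dimensional. We write $\fL(A)$ for the operators on a system $A$ of dimension $d_A$, and put $\pi_A=I_A/d_A$. Operators and maps act as the identity on the subsystems that they do not mention. The Schatten norms are $\|X\|_p=(\tr|X|^p)^{1/p}$. For $\alpha\geq1$ and $1/\alpha+1/\alpha'=1$, the $(1,\alpha)$-norm of $M\in\fL(BA)$ is
\begin{equation}\label{eq:norm}
\|M\|_{(1,\alpha)}=\inf_{\sigma_B,\tau_B}\Big\|\sigma_B^{-\frac1{2\alpha'}}\,M\,\tau_B^{-\frac1{2\alpha'}}\Big\|_\alpha ,
\end{equation}
where $\sigma_B,\tau_B$ range over invertible density matrices. We use nothing about this norm beyond its definition.

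For $M\in\fL(BA)$ let
\[
M^\circ=M-\tr_A(M)\otimes\pi_A,
\]
and use the same notation with $A_0$ in place of $A$. The map $M\mapsto M^\circ$ is the Hilbert--Schmidt orthogonal projection onto the operators with $\tr_A M=0$. The two measures of~\cite{MBGYA} are
\[
W_\alpha(A|B)=\|\rho_{BA}^\circ\|_{(1,\alpha)},\qquad
V_\alpha(A;B)=\Big\|\rho_A^{-\frac1{2\alpha'}}\rho_{BA}\,\rho_A^{-\frac1{2\alpha'}}-\rho_B\otimes\rho_A^{\frac1\alpha}\Big\|_{(1,\alpha)} .
\]
Substituting $\rho_A=\pi_A$ gives
\begin{equation}\label{eq:VW}
V_\alpha(A;B)=d_A^{1/\alpha'}\,W_\alpha(A|B)\qquad\text{whenever }\rho_A=\pi_A .
\end{equation}

\section{The decoupling theorem}\label{sec:decoupling}

Let $F_{AA'}=\sum_{i,j}\ket i\bra j\otimes\ket j\bra i$ be the swap operator on two copies of $A$. We assume $d_A\geq2$, so that the constant $\kappa$ below is defined.

\begin{theorem}[{\cite[Theorem 14]{MBGYA}}]\label{thm:main}
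Let $\Phi:\fL(A)\to\fL(A_0)$ be completely positive, not necessarily trace preserving, with $\Phi(\pi_A)=\pi_{A_0}$. Put
\[
\gamma=\tr\big(F_{A_0A_0'}\Phi^{\otimes2}(F_{AA'})\big),\qquad
\kappa=\frac{\gamma-d_A/d_{A_0}}{d_A^2-1}.
\]
Given a state $\rho_{BA}$ and a Haar random unitary $U$ on $A$, let $\rho_{BA_0}=\Phi(U\rho_{BA}U^\dagger)$. Then for all $1\leq\alpha\leq2$:
\begin{itemize}
\item[{\rm(i)}] $\E\,W_\alpha(A_0|B)\leq 2^{\frac2\alpha-1}\kappa^{\frac1{\alpha'}}\,W_\alpha(A|B)$.
\item[{\rm(ii)}] If $\rho_A=\pi_A$, then $\E\,V_\alpha(A_0;B)\leq 2^{\frac2\alpha-1}\big(\frac{d_{A_0}}{d_A}\big)^{\frac1{\alpha'}}\kappa^{\frac1{\alpha'}}\,V_\alpha(A;B)$.
\end{itemize}
\end{theorem}

When $\Phi$ does not preserve the trace, $\tr_{A_0}\rho_{BA_0}$ may differ from $\rho_B=\tr_A\rho_{BA}$. The definitions of $W_\alpha(A_0|B)$ and $V_\alpha(A_0;B)$ call for the former marginal, while~\cite[Corollary 16]{MBGYA} uses the latter. We prove the theorem for both choices.

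The classical form of the theorem replaces the unitary by a random function.

\begin{theorem}[{\cite[Theorem 17]{MBGYA}}]\label{thm:classical}
Let $\rho_{BA}=\sum_{a\in\mathcal A}p(a)\rho_a\otimes\ket a\bra a$, where $|\mathcal A|=k|\mathcal A_0|$. Let $f:\mathcal A\to\mathcal A_0$ be a uniformly random $k$-to-$1$ function, and let $A_0=f(A)$. Then for all $1\leq\alpha\leq2$:
\begin{itemize}
\item[{\rm(i)}] $\E\,W_\alpha(A_0|B)\leq 2^{\frac2\alpha-1}\,W_\alpha(A|B)$.
\item[{\rm(ii)}] If $p$ is uniform, then $\E\,V_\alpha(A_0;B)\leq 2^{\frac2\alpha-1}k^{-\frac1{\alpha'}}\,V_\alpha(A;B)$.
\end{itemize}
\end{theorem}

We first show how to pass from the orders $1$ and $2$ to the order $\alpha$. This reduces both theorems to a second moment on the system $A$ alone, which we then compute.

\begin{lemma}\label{lem:scale}
Let $T$ be a random linear map between two spaces of Hermitian matrices. Suppose that
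\[
\E\|T(X)\|_1\leq2\|X\|_1\qquad\text{and}\qquad\E\|T(X)\|_2^2\leq\kappa\|X\|_2^2
\]
for all Hermitian $X$. Then for all such $X$ and all $1\leq\alpha\leq2$,
\begin{equation}\label{eq:schatten}
\E\|T(X)\|_\alpha^\alpha\leq2^{2-\alpha}\kappa^{\alpha-1}\|X\|_\alpha^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $1<\alpha<2$ and $\kappa>0$, the other cases being immediate. For $t>0$ define
\[
L(t,X)=\min\big\{\|Y\|_2^2+t\|Z\|_1:\ X=Y+Z,\ \ Y,Z\text{ Hermitian}\big\}.
\]
In an eigenbasis of $X$, erasing the off-diagonal entries of $Y$ and $Z$ preserves $X=Y+Z$ and increases neither norm. So $L(t,X)=\sum_iL(t,x_i)$, where the $x_i$ are the eigenvalues of $X$. For a real number $x\neq0$, scaling gives $L(t,x)=x^2L(t/|x|,1)$. Therefore
\begin{equation}\label{eq:integral}
\int_0^\infty L(t,X)\,t^{\alpha-3}\,dt=c\,\|X\|_\alpha^\alpha,
\qquad\text{where }c=\int_0^\infty L(t,1)\,t^{\alpha-3}\,dt .
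\end{equation}
Here $0<c<\infty$, because $0<L(t,1)\leq\min\{t,1\}$.

Now let $X=Y+Z$ be an optimal splitting for $L(2t/\kappa,X)$. Since $T(X)=T(Y)+T(Z)$,
\[
\E\,L\big(t,T(X)\big)\leq\E\|T(Y)\|_2^2+t\,\E\|T(Z)\|_1
\leq\kappa\|Y\|_2^2+2t\|Z\|_1=\kappa\,L(2t/\kappa,X).
\]
Integrate against $t^{\alpha-3}\,dt$ and substitute $s=2t/\kappa$ on the right. By~\eqref{eq:integral} we obtain $c\,\E\|T(X)\|_\alpha^\alpha\leq\kappa(\kappa/2)^{\alpha-2}\,c\,\|X\|_\alpha^\alpha$, which is~\eqref{eq:schatten}.
\end{proof}

\begin{proposition}\label{prop:general}
Let $\Psi:\fL(A)\to\fL(A_0)$ be a random completely positive map, and $\kappa\geq 0$ a constant, such that
\begin{itemize}
\item[{\rm(a)}] $\Psi(\pi_A)=\pi_{A_0}$;
\item[{\rm(b)}] $\E\tr\Psi(X)=\tr X$ for all $X\in\fL(A)$;
\item[{\rm(c)}] $\E\|\Psi(H)\|_2^2\leq\kappa\|H\|_2^2$ for all traceless Hermitian $H\in\fL(A)$.
\end{itemize}
Let $T$ be either of the maps $M\mapsto\Psi(M)^\circ$ and $M\mapsto\Psi(M^\circ)$. Then for all $M\in\fL(BA)$ and $1\leq\alpha\leq2$ we have $T(M)=T(M^\circ)$ and
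\begin{equation}\label{eq:general}
\E\|T(M)\|_{(1,\alpha)}\leq2^{\frac2\alpha-1}\kappa^{\frac1{\alpha'}}\|M\|_{(1,\alpha)} .
\end{equation}
\end{proposition}

\begin{proof}
By (a), $\Psi(M)=\Psi(M^\circ)+\tr_A(M)\otimes\pi_{A_0}$, so $\Psi(M)^\circ=\Psi(M^\circ)^\circ$. For both choices of $T$ it follows that $T(M)=T(M^\circ)$ and $\|T(M)\|_2\leq\|\Psi(M^\circ)\|_2$.

We check the hypotheses of Lemma~\ref{lem:scale} for Hermitian $X\in\fL(BA)$. Splitting $X$ into its positive and negative parts and using (b), we get $\E\|\Psi(X)\|_1\leq\E\tr\Psi(|X|)=\|X\|_1$. In the same way $\|\tr_AX\|_1\leq\|X\|_1$, so the operation $\circ$ at most doubles the trace norm of a Hermitian operator. Hence $\E\|T(X)\|_1\leq2\|X\|_1$. Next write $X^\circ=\sum_\ell N_\ell\otimes H_\ell$, where $\{N_\ell\}$ is an orthonormal basis of $\fL(B)$ consisting of Hermitian matrices. The $H_\ell$ are traceless and Hermitian, so (c) gives
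\[
\E\|T(X)\|_2^2\leq\sum_\ell\E\|\Psi(H_\ell)\|_2^2\leq\kappa\|X^\circ\|_2^2\leq\kappa\|X\|_2^2 .
\]

Thus~\eqref{eq:schatten} holds for every system $B$ and every Hermitian $X$. It extends to arbitrary $X$ by adjoining a qubit to $B$. Indeed, the Hermitian matrix
$\widehat X=\left(\begin{smallmatrix}0&X\\X^\dagger&0\end{smallmatrix}\right)$
satisfies $\|\widehat X\|_\alpha^\alpha=2\|X\|_\alpha^\alpha$ and $T(\widehat X)=\widehat{T(X)}$.

Finally, fix $\sigma_B,\tau_B$ and take $X=\sigma_B^{-1/(2\alpha')}M\tau_B^{-1/(2\alpha')}$. As $T$ acts only on $A$, we have $T(X)=\sigma_B^{-1/(2\alpha')}T(M)\tau_B^{-1/(2\alpha')}$. So~\eqref{eq:norm}, Jensen's inequality and~\eqref{eq:schatten} give
\[
\E\|T(M)\|_{(1,\alpha)}\leq\E\|T(X)\|_\alpha\leq2^{\frac2\alpha-1}\kappa^{\frac1{\alpha'}}\|X\|_\alpha .
\]
The infimum of the right side over $\sigma_B,\tau_B$ is the right side of~\eqref{eq:general}.
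\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $d=d_A$ and $\Psi(X)=\Phi(UXU^\dagger)$. Condition (a) is clear. Condition (b) holds because $\E[UXU^\dagger]$ commutes with all unitaries and so equals $\tr(X)\pi_A$.

For (c), consider the quadratic form $Q(H)=\E\|\Psi(H)\|_2^2$ on Hermitian matrices. By Haar invariance it is unchanged when $H$ is conjugated by a unitary. In particular, $Q(\operatorname{diag}(x_1,\dots,x_d))$ is invariant under permutations of the $x_i$, so it equals $u(\sum_ix_i)^2+v\sum_ix_i^2$ for some constants $u,v$. Diagonalizing $H$, we conclude that
\[
Q(H)=v\|H\|_2^2\qquad\text{whenever }\tr H=0 .
\]
To find $v$, note that $\gamma=\sum_{i,j}\|\Phi(\ket i\bra j)\|_2^2$ is the squared Hilbert--Schmidt norm of the linear map $\Phi$, so it can be computed in any orthonormal basis of $\fL(A)$. Use the basis $I/\sqrt d,\ UG_1U^\dagger,\dots,UG_{d^2-1}U^\dagger$, where the $G_j$ are fixed orthonormal traceless Hermitian matrices. Averaging over $U$ gives
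\[
\gamma=\big\|\Phi(I/\sqrt d)\big\|_2^2+\sum_jQ(G_j)=\frac d{d_{A_0}}+(d^2-1)v .
\]
Hence $v=\kappa$, and (c) holds.

For the two choices of $T$, the operator $T(\rho_{BA}^\circ)=T(\rho_{BA})$ equals $\rho_{BA_0}^\circ$ and $\rho_{BA_0}-\rho_B\otimes\pi_{A_0}$ respectively. So~\eqref{eq:general} with $M=\rho_{BA}^\circ$ is part (i), for either choice of marginal. If $\rho_A=\pi_A$, then $\rho_{A_0}=\pi_{A_0}$, and part (ii) follows from (i) and~\eqref{eq:VW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
The channel $\Psi(X)=\sum_a\bra aX\ket a\,\ket{f(a)}\bra{f(a)}$ satisfies (a) and (b). By symmetry, $\delta=\Pr[f(a)=f(a')]$ is the same for all pairs $a\neq a'$. If $H$ is traceless and Hermitian with diagonal entries $x_a$, then
\[
\E\|\Psi(H)\|_2^2=\delta\Big(\sum_ax_a\Big)^2+(1-\delta)\sum_ax_a^2\leq\|H\|_2^2 .
\]
So (c) holds with $\kappa=1$. As before, we conclude by~\eqref{eq:general} with $M=\rho_{BA}^\circ$, and by~\eqref{eq:VW}.
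\end{proof}

\section{The secrecy exponent of the wiretap channel}\label{sec:exponent}

This section is not needed for the theorems above. It shows that the main application in~\cite{MBGYA} also follows quickly from Proposition~\ref{prop:general}. Hashing the codewords of a channel code is a familiar construction, see for example~\cite{Hayashi}. Regular binning of a type class against quantum side information is treated in~\cite{SGC}.

From now on $X,Y,Z$ are random variables on finite alphabets, $p_{YZ|X}$ is a memoryless wiretap channel, and logarithms are in base two. For $\alpha\in(1,2]$, Csisz\'ar's R\'enyi mutual information is
\[
I^{\rm c}_\alpha(X;Z)=\inf_qJ(p_X,q),\qquad
J(p_X,q)=\frac1{\alpha-1}\sum_xp_X(x)\log\sum_zp(z|x)^\alpha q(z)^{1-\alpha},
\]
where $q$ ranges over strictly positive distributions.

We quote the channel coding theorem for constant composition codes~\cite[Chapter~10]{CK}. It states that for every $p_X$ there are types $p_n\to p_X$ and length-$n$ codes for $p_{Y|X}$, with all codewords of type $p_n$, whose rates tend to $I(X;Y)$ and whose maximal error probabilities tend to zero.

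\begin{theorem}[{\cite[Theorem 29]{MBGYA}}]
For every $p_X$, $\alpha\in(1,2]$ and $0\leq R<I(X;Y)$, there are wiretap codes with vanishing error for a uniform message $A_0$ of rate $R$ such that
\[
\|p_{A_0Z^n}-p_{A_0}\times p_{Z^n}\|_1\leq V_\alpha(A_0;Z^n)
\leq2^{-\frac n{\alpha'}\left(I(X;Y)-I^{\rm c}_\alpha(X;Z)-R-o(1)\right)} .
\]
\end{theorem}

\begin{proof}
Take the codes just quoted and let $m=\lceil2^{nR}\rceil$. Discard fewer than $m$ codewords, so that the remaining set $\mathcal A$ has size $km$ with $k=2^{n(I(X;Y)-R+o(1))}$. Let $A$ be uniform on $\mathcal A$, let $B=Z^n$ be the eavesdropper's output, and let $\rho_{BA}$ be their joint distribution. Choose $\sigma_B=\tau_B=q^{\otimes n}$ in~\eqref{eq:norm}. All codewords have type $p_n$, so
\[
\|\rho_{BA}\|_{(1,\alpha)}^\alpha
\leq(km)^{-\alpha}\sum_{x^n\in\mathcal A}\prod_{i=1}^n\sum_zp(z|x_i)^\alpha q(z)^{1-\alpha}
=(km)^{1-\alpha}\,2^{n(\alpha-1)J(p_n,q)} .
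\]
Each $J(\cdot,q)$ is continuous, so $\inf_qJ(p_n,q)\leq I^{\rm c}_\alpha(X;Z)+o(1)$. Apply~\eqref{eq:general} with $M=\rho_{BA}$ and the channel $\Psi$ from the proof of Theorem~\ref{thm:classical}, and then use~\eqref{eq:VW}. This shows that for some $k$-to-$1$ function $f$ on $\mathcal A$, with $A_0=f(A)$,
\[
V_\alpha(A_0;Z^n)\leq2^{\frac2\alpha-1}m^{\frac1{\alpha'}}\|\rho_{BA}\|_{(1,\alpha)}
\leq2^{\frac2\alpha-1}k^{-\frac1{\alpha'}}\,2^{\frac n{\alpha'}\left(I^{\rm c}_\alpha(X;Z)+o(1)\right)},
\]
which is the required bound. To send $a_0$, transmit a uniformly random codeword from $f^{-1}(a_0)$. This produces the joint distribution just analyzed. The receiver decodes the codeword and applies $f$.

For the first inequality, H\"older's inequality and~\eqref{eq:norm} give $\|M\|_1\leq m^{1/\alpha'}\|M\|_{(1,\alpha)}$ for all $M\in\fL(BA_0)$. Take $M=\rho_{BA_0}^\circ$ and use~\eqref{eq:VW}.
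\end{proof}

\begin{thebibliography}{99}

\bibitem{MBGYA}
M.~M. Mojahedian, S.~Beigi, A.~Gohari, M.~H. Yassaee, and M.~R. Aref, ``A correlation measure based on vector-valued $L_p$-norms,'' arXiv:1805.08026, 2018.

\bibitem{DBWR}
F.~Dupuis, M.~Berta, J.~Wullschleger, and R.~Renner, ``One-shot decoupling,'' \emph{Communications in Mathematical Physics}, vol.~328, pp.~251--284, 2014.

\bibitem{Pisier}
G.~Pisier, \emph{Non-commutative Vector Valued $L_p$-spaces and Completely $p$-summing Maps}. Soci\'et\'e Math\'ematique de France, 1998.

\bibitem{Dupuis}
F.~Dupuis, ``Privacy amplification and decoupling without smoothing,'' \emph{IEEE Transactions on Information Theory}, vol.~69, no.~12, 2023; arXiv:2105.05342.

\bibitem{CDG}
H.-C. Cheng, F.~Dupuis, and L.~Gao, ``Joint state-channel decoupling and one-shot quantum coding theorem,'' arXiv:2409.15149, 2024.

\bibitem{RT}
B.~Regula and M.~Tomamichel, ``Rethinking quantum smooth entropies: Tight one-shot analysis of quantum privacy amplification,'' arXiv:2603.04493, 2026.

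\bibitem{Szehr}
O.~Szehr, ``Decoupling theorems,'' arXiv:1207.3927, 2012, Chapter~2.

\bibitem{Peetre}
J.~Peetre, ``A new approach in interpolation spaces,'' \emph{Studia Mathematica}, vol.~34, pp.~23--42, 1970.

\bibitem{BL}
J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}. Springer, 1976.

\bibitem{Pinelis}
I.~Pinelis, ``Best possible bounds of the von Bahr--Esseen type,'' arXiv:1008.5350, 2010.

\bibitem{Hayashi}
M.~Hayashi, ``Exponential decreasing rate of leaked information in universal random privacy amplification,'' \emph{IEEE Transactions on Information Theory}, vol.~57, no.~6, pp.~3989--4001, 2011.

\bibitem{SGC}
Y.-C. Shen, L.~Gao, and H.-C. Cheng, ``Privacy amplification against quantum side information via regular random binning,'' arXiv:2309.11073, 2023.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

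\end{thebibliography}

\end{document}
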